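\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}

\title{Sharp Nash errors for $N$-player games\\ and mean field games with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
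We determine how much a fully informed player can gain by deviating from the mean field strategy in an $N$-player game with absorption. The non-absorbing set is an arbitrary open set, and the coefficients and the feedback need only be measurable in the state. For independent initial states and finite-dimensional Lipschitz interaction, the gain is $O(N^{-1/2})$. It is $O(N^{-1})$ for strongly convex control costs. These rates and the intermediate ones are attained, and the leading term is given explicitly by a Gaussian fluctuation process. We also obtain optimal rates for Wasserstein-Lipschitz interaction in dimension at least three, and convergence for every Markov feedback under arbitrary chaotic initial distributions. For the mean field strategy to be approximately Nash, the noise may be degenerate provided that the interaction acts in the range of the dispersion matrix. For no matrix can this range be enlarged.
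\end{abstract}

\section{Introduction}

Mean field games (MFGs) go back to Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. Their solutions are meant to provide nearly optimal strategies for large symmetric games. Campi and Fischer \cite{CF} established this for games in which a player is eliminated on leaving an open set $O\subset\R^d$. The states evolve according to
\begin{equation}\label{dyn}
dX^j_t=\big(u_j(t,\boldsymbol X)+\bar b(t,X^j_t,m^N_t)\big)dt+\sigma\,dW^j_t,\qquad j=1,\dots,N,
\end{equation}
where $m^N_t$ is the average of $w(X^j_t)$ over the players still in the game. With $\bar\tau^j$ the minimum of the horizon $T$ and the exit time of $X^j$, player $j$ minimizes
\begin{equation}\label{cost}
\E\Big[\int_0^{\bar\tau^j}f\big(t,X^j_t,m^N_t,u_j(t,\boldsymbol X)\big)dt+F\big(\bar\tau^j,X^j_{\bar\tau^j}\big)\Big].
\end{equation}
Suppose that everybody uses the optimal feedback $u$ of an MFG solution. The \emph{Nash error} $\eps_N$ is the most that one player, observing all states, can save by deviating. The main result of \cite{CF}, Theorem~5.1 there, is that $\eps_N\to0$ for chaotic initial distributions. It assumes that $\sigma$ is invertible, $O$ is bounded and of class $C^2$, the coefficients are continuous in the state, and $u$ is almost surely continuous. It gives no rate. A counterexample with $\sigma=0$ is also constructed in \cite{CF}.

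The purpose of this paper is to find the size of $\eps_N$ and to decide which of these hypotheses are needed. We require no regularity of $O$, and none of the coefficients in time or state. Our contributions are the following.
\begin{itemize}
\item For every feedback solution, independent initial states and Lipschitz interaction, we prove $\eps_N\le Cr_N$, where $r_N$ is the sampling error of the interaction for non-interacting players (Theorem~\ref{ThRate}). For finite-dimensional $w$, $r_N$ is of order $N^{-1/2}$.

\item If the running cost is uniformly convex of power $q\ge2$ in the control, with a Lipschitz condition on its mixed increments, then $\eps_N\le Cr_N^{q/(q-1)}$ (Theorem~\ref{ThFast}). Strong convexity thus squares the rate, giving $1/N$ for finite-dimensional interaction and $N^{-2/d}$ for Wasserstein-Lipschitz interaction, $d\ge3$. All these exponents are attained (Propositions~\ref{PrSharp} and~\ref{PrWass}).

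\item For finite-dimensional interaction that is differentiable in the mean, we compute the leading term (Theorem~\ref{ThExact}). The sequence $\sqrt N\eps_N$ always converges, and its limit is zero if the optimal action is unique. For smooth strongly convex control costs and interior optimal actions, $N\eps_N$ converges to an explicit Gaussian second moment.

\item For general chaotic initial distributions, the continuity of $u$ can be reduced to a condition at time zero that every Markov feedback satisfies (Theorem~\ref{ThChaos}). This contains Theorem~5.1 of \cite{CF}. Without any condition the statement is false.

\item In the first bound, invertibility of $\sigma$ can be replaced by two requirements: the interaction acts in the range of $\sigma$, and the limit population does not die out. For every $\sigma$ and every direction outside its range there is a counterexample, even with an absolutely continuous initial distribution (Proposition~\ref{PrDeg}).
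\end{itemize}

The proofs use changes of measure instead of weak convergence. The faster rates rest on the following observation. A deviation may displace all other players, but on path space it changes the drift of a single coordinate. Its relative entropy is therefore bounded by its squared $L^2$-size $a^2$, uniformly in $N$. The finite-population correction to the cost has size $r_N$, so the deviation moves its expectation by $O(r_Na)$, while convexity imposes a loss of order $a^q$.

\paragraph{Related literature.}
The closest earlier result is due to Campi, Ghio and Livieri \cite{CGL}. They remove the continuity of the feedback for independent initial states, finite-dimensional interaction, invertible $\sigma$ and regular convex domains, without a rate. They allow coefficients of linear growth, and Burzoni and Campi \cite{BC} allow common noise; we treat neither extension.

Without absorption, the classical bounds on $\eps_N$ are of the order of the sampling error and require regular data \cite{HMC,CD}. Carmona and Lacker \cite{CL} treat measurable data when the drift contains no interaction, and Djete and Touzi \cite{DT} obtain convergence uniformly in the initial state. The rate $1/N$ was obtained by Kolokoltsov, Li and Yang \cite{KLY} under strong smoothness assumptions. Against fully informed deviations, it was proved for linear-quadratic games by Huang and Yang \cite{HY} and by Liu \cite{Liu}, who also uses an exact formula for the gain. To our knowledge, Theorems~\ref{ThFast} and~\ref{ThExact} are new for nonlinear games even when $O=\R^d$. Convergence of exact Nash equilibria, for which rates are given in \cite{PT,AL}, is a different question and is not addressed here.

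Lemma~\ref{LemConc} adapts the entropy and Girsanov approach to propagation of chaos of Jabin and Wang \cite{JW}, Lacker \cite{La} and Jabir \cite{Ja}; the last of these already allows degenerate noise with interaction in its range. The description of optimal controls by martingale representation is classical, see \cite{EPQ,CL}. Central limit theorems for weakly interacting diffusions go back to Sznitman \cite{Sz84} and Shiga and Tanaka \cite{ST}.

\paragraph{Structure of the paper.}
Sections~\ref{SecPre}--\ref{SecMFG} give the assumptions and the two games. Section~\ref{SecNash} contains the general approximation results, Section~\ref{SecFast} the faster rates and Section~\ref{SecExact} the exact asymptotics. Section~\ref{SecEx} presents the lower bounds and counterexamples. Auxiliary results are proved in the Appendix.

\section{Preliminaries and assumptions}\label{SecPre}

Let $\X\doteq C([0,T],\R^d)$, with coordinate process $X$ and canonical filtration $(\G_t)$. Filtrations are augmented when necessary. For a non-empty open set $O\subset\R^d$, put
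\[
\tau\doteq\inf\{t\in[0,T]:X_t\notin O\}\quad(\inf\emptyset=\infty),\qquad\bar\tau\doteq\tau\wedge T,\qquad\chi_t\doteq\one_{\{t<\tau\}}.
\]
A superscript $j$ means evaluation at $X^j$. Let $w$ map $\R^d$ into a separable Banach space $\mathbb B$, and let $\mathbb Y$ be the closed convex hull of $w(O\cup\{0\})$. The arguments $y$ and $\gamma$ of $\bar b(t,x,y)$ and $f(t,x,y,\gamma)$ range over $\mathbb Y$ and the action space $\Gamma\subset\R^d$. We always assume:
\begin{itemize}
\item[(H1)] The functions $w,\bar b,f,F$ are bounded and Borel, and $\Gamma$ is compact and non-empty.
\item[(H2)] The function $\bar b$ is Lipschitz in $y$, uniformly in $(t,x)$.
\item[(H3)] The function $f$ is continuous in $\gamma$. There is a concave modulus of continuity $\omega$ such that $|f(t,x,y,\gamma)-f(t,x,y',\gamma)|\le\omega(\|y-y'\|)$ for $x\in O$.
\end{itemize}
These follow from the hypotheses of \cite{CF}. On the constant $d\times d$ matrix $\sigma$ we impose one of three increasingly strong conditions:
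\begin{itemize}
\item[(R1)] All differences $\bar b(t,x,y)-\bar b(t,x,y')$ belong to $\Ran\sigma$.
\item[(R2)] Condition (R1) holds and $\Gamma-\Gamma\subset\Ran\sigma$.
\item[(ND)] The matrix $\sigma$ is invertible.
\end{itemize}
For example, (R2) holds if noise, control and interaction all act on the velocity of a particle. The letters $c,C$ denote positive constants independent of $N$ and of the deviating strategy.

Write $\sigma^+$ for the pseudo-inverse and $\Ent$ for relative entropy. Let $\beta$ be a bounded progressive process with values in $\Ran\sigma$. To \emph{add the drift $\beta$} to $X^j$ means to pass from a measure $\Q$ to the measure $\Q'$ with density $\mathcal E(\int\sigma^+\beta\cdot dW^j)_T$, where $\mathcal E$ is the stochastic exponential. The density depends only on $\beta$ and on the martingale part $\sigma W^j$. The two measures agree on $\F_0$. The moments of the density and of its inverse, given $\F_0$, are bounded in terms of $\|\beta\|_\infty$. Moreover,
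\begin{equation}\label{ent}
\Ent(\Q'|\Q)=\tfrac12\E_{\Q'}\!\int_0^T|\sigma^+\beta_t|^2dt,\qquad\Ent(\Q|\Q')=\tfrac12\E_{\Q}\!\int_0^T|\sigma^+\beta_t|^2dt.
\end{equation}
The squared Hellinger distance is at most the relative entropy. By the Cauchy--Schwarz inequality, every square integrable random variable $\rho$ therefore satisfies
\begin{equation}\label{hell}
|\E_{\Q'}\rho-\E_\Q\rho|^2\le2\big(\E_{\Q'}\rho^2+\E_\Q\rho^2\big)\,\Ent(\Q'|\Q).
\end{equation}

\section{$N$-player games}

Let $N\ge2$. The initial states have a symmetric distribution $\nu_N$ on $O^N$, with one-player marginal $\nu_N^1$. Put
\[
p^N_t\doteq\frac1N\sum_{j=1}^N\chi^j_t,\qquad m^N_t\doteq\frac1{Np^N_t}\sum_{j=1}^N\chi^j_t\,w(X^j_t),
\]
with $m^N_t\doteq w(0)$ if $p^N_t=0$. A strategy is a progressively measurable map $[0,T]\times\X^N\to\Gamma$. A strategy vector is \emph{admissible} if \eqref{dyn}, with independent Wiener processes $W^j$ and initial distribution $\nu_N$, has a weak solution that is unique in law.

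Given a progressive feedback $u:[0,T]\times\X\to\Gamma$, let players $j\ge2$ use $u(t,X^j)$ and let player~1 use a strategy $v$. Call $v$ admissible if this vector is. We write $\Q^v$ and $\E^v$ for the corresponding measure and expectation, and $J^N(v)$ for the cost \eqref{cost} of player~1. The strategy $u(t,X^1)$ is again denoted by $u$. The Nash error is
\[
\eps_N\doteq J^N(u)-\inf_{v\text{ admissible}}J^N(v).
\]
By symmetry, the vector $(u(t,X^j))_{j\le N}$ is an $\eps$-Nash equilibrium if and only if $\eps\ge\eps_N$.

\section{Mean field games}\label{SecMFG}

For a measurable flow $\mathfrak p$ of probability measures on $O$, let $m_t\doteq\int w\,d\mathfrak p_t$. A \emph{controlled process} is a weak solution of
\begin{equation}\label{frozen}
dX_t=\big(\alpha_t+\bar b(t,X_t,m_t)\big)dt+\sigma\,dW_t,
\end{equation}
on any filtered space, with $\alpha$ progressive and $\Gamma$-valued. Its cost is \eqref{cost} with $m$ in place of $m^N$. Let $V(\nu')$ be the infimal cost over controlled processes with initial distribution $\nu'$. A feedback $u$ is admissible if \eqref{frozen} with $\alpha_t=u(t,X)$ has a unique solution in law for every initial distribution $\nu'$ on $O$. We then write $J(\nu',u)$ for its cost.

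\begin{defn}[{\cite[Definition~4.1]{CF}}]
A \emph{feedback solution} of the MFG is a triple $(\nu,u,\mathfrak p)$ such that $u$ is admissible, $J(\nu,u)=V(\nu)$, and the law $\theta$ of the state under $u$, started from $\nu$, satisfies $\mathfrak p_t=\theta(X_t\in\cdot\mid\tau>t)$ whenever $p_t\doteq\theta(\tau>t)>0$.
\end{defn}

We fix a feedback solution and \emph{assume that $p_T>0$}. Under (ND) this is automatic, because $\theta$ is equivalent to the law $\Theta_\nu$ of $X_0+\sigma W$. We abbreviate $u_t\doteq u(t,X)$ and $f_t(y,\gamma)\doteq f(t,X_t,y,\gamma)$, and set
\[
\mathcal C\doteq\int_0^T\chi_tf_t(m_t,u_t)\,dt+F(\bar\tau,X_{\bar\tau}).
\]
On the $N$-player space, functionals of a single path that carry no superscript are evaluated at $X^1$. There we also put
\[
\tilde m_t\doteq m^N_t-m_t,\qquad\Delta^j_t\doteq\bar b(t,X^j_t,m^N_t)-\bar b(t,X^j_t,m_t).
\]
By (H2), $|\Delta^j_t|\le C\|\tilde m_t\|$. Under (R1) we may \emph{decouple} player $j$, that is, add the drift $-\Delta^j$ to $X^j$.

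Let $(\theta_x)$ be the disintegration, over the initial state, of the law of the solution under $u$ started from $\nu_N^1$. The \emph{decoupled system} $\bar{\boldsymbol X}$ has law $\int\theta_{x_1}\otimes\dots\otimes\theta_{x_N}\,\nu_N(dx)$.

\begin{prop}
Under \textup{(R1)}, the strategy $u$ is admissible in the $N$-player game. Under \textup{(R2)}, every strategy $v$ is admissible, and $\Q^v$ is obtained from $\Q^u$ by adding the drift $v-u$ to $X^1$.
\end{prop}

\begin{proof}
Adding the drifts $\Delta^j$ to the decoupled system produces a solution. Conversely, decoupling all players of a solution gives the law of the decoupled system, by Lemma~\ref{LemInd}. The densities are functionals of the states, so uniqueness follows. Under (R2), the drift $v-u$ can be included in this argument.
\end{proof}

With $\Phi_t\doteq\chi_t\,(w(X_t),1)\in\mathbb B\times\R$, our estimates involve the two quantities
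\[
r_N\doteq\frac1{\sqrt N}+\bigg(\E\int_0^T\Big\|\frac1N\sum_{j=1}^N\Phi_t(\bar X^j)-\E_\theta\Phi_t\Big\|^2dt\bigg)^{1/2},\qquad e_N\doteq J(\nu_N^1,u)-V(\nu_N^1).
\]

\begin{rem}\label{RemIID}
Let $\nu_N=\nu^{\otimes N}$. Then $e_N=0$, and $r_N\to0$ by the law of large numbers. If $\mathbb B$ is a Hilbert space, $r_N\le CN^{-1/2}$.

To allow dependence on the whole empirical measure, take $w(x)=\delta_x$ and let $\mathbb B$ be the closed span of the Dirac masses for the bounded-Lipschitz norm. For bounded $O$, this norm is comparable on $\mathbb Y$ to the $1$-Wasserstein distance. If also $d\ge3$, then $r_N\le CN^{-1/d}$. Indeed, the empirical measure of $N$ independent points in a bounded subset of $\R^d$ has mean bounded-Lipschitz error $O(N^{-1/d})$ \cite{Du}. We apply this with the absorbed players placed at an isolated point, and pass to second moments by the bounded differences inequality.
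\end{rem}

\section{Approximate Nash equilibria from the mean field game}\label{SecNash}

\begin{thrm}\label{ThRate}
Grant \textup{(R1)}. For every symmetric initial distribution $\nu_N$,
\[
\eps_N\le e_N+C\big(r_N+\omega(r_N)\big).
\]
In particular, $\eps_N\to0$ if $\nu_N=\nu^{\otimes N}$. If in addition $\mathbb B$ is a Hilbert space and $f$ is Lipschitz in $y$, then $\eps_N\le CN^{-1/2}$.
\end{thrm}

\begin{proof}
Let $v$ be admissible. Lemma~\ref{LemConc} gives $\E^v\int_0^T\|\tilde m_t\|^2dt\le Cr_N^2$. By Jensen's inequality, replacing $m^N$ by $m$ in the running cost changes $J^N(v)$ by at most $C\omega(r_N)$.

Now decouple player~1. By \eqref{ent}, this change of measure has relative entropy at most $Cr_N^2$. By \eqref{hell}, it changes the expected cost by at most $Cr_N$. Under the new measure, $(X^1,v)$ is a controlled process started from $\nu^1_N$. Its cost is at least $V(\nu^1_N)$, and equals $J(\nu_N^1,u)$ if $v=u$. Subtracting gives the claim.
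\end{proof}

The sequence $(\nu_N)$ is \emph{$\nu$-chaotic} if its $k$-player marginals converge weakly to $\nu^{\otimes k}$ for every $k$. Equivalently, the initial empirical measures converge weakly to $\nu$ in probability \cite[Proposition~2.2]{Sz}.

We say that $u$ is \emph{continuous at the start} if the following holds for $dt\otimes\Theta_\nu$-almost every $(t,\varphi)$: we have $u(t,\varphi^n)\to u(t,\varphi)$ whenever $\varphi^n\to\varphi$ uniformly and $\varphi^n=\varphi$ on $[h_n,T]$ for some $h_n\to0$. Every Borel Markov feedback has this property. So does every feedback that is almost surely continuous in the sense of \cite{CF}.

\begin{thrm}\label{ThChaos}
Grant \textup{(ND)}, and let $(\nu_N)$ be $\nu$-chaotic. Then $\eps_N\to0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u$ is continuous at the start;
\item[(b)] $u$ is arbitrary and $\nu^1_N(A)\to\nu(A)$ for every Borel set $A$.
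\end{itemize}
\end{thrm}

\begin{proof}
We show that $e_N\to0$ and $r_N\to0$. Under (ND) we take for $\theta_x$, $x\in O$, the unique law of the state under $u$ started from $x$.

\medskip\noindent\textbf{Step 1.}
Let $(X,\alpha)$ be a controlled process under $\Prb$, and let $x'$ be $\F_0$-measurable with values in $O$. Set
\[
h\doteq|x'-X_0|,\qquad X'_t\doteq X_t+(1-t/h)^+(x'-X_0),
\]
with $X'\doteq X$ if $h=0$. Let $\alpha'$ be another control. By adding a drift bounded by $|\alpha'_t-\alpha_t|+C\one_{\{t<h\}}$, we obtain a measure $\Prb'$ under which $(X',\alpha')$ is a controlled process started at $x'$. By \eqref{ent},
\begin{equation}\label{couple}
\Ent(\Prb|\Prb')\le C\,\E\Big[h\wedge T+\int_0^T|\alpha'_t-\alpha_t|^2dt\Big].
\end{equation}
If $h<T$ and neither path leaves $O$ during $[0,h]$, then the two paths have the same $\tau$ and the same position at $\bar\tau$.

Apply this to $1/N$-optimal controlled processes started from $\nu^1_N$, with $\alpha'=\alpha$. After an independent randomization, we can choose $x'$ with law $\nu$ so that $h\to0$ in probability. During $[0,h]$ both paths stay within $Ch+\sup_{t\le h}|\sigma W_t|$ of $x'$. The distance from $x'$ to $O^c$ is positive and has a fixed law. Hence the probability of an exit during $[0,h]$ tends to zero. With \eqref{couple}, this gives
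\begin{equation}\label{Vlsc}
V(\nu)\le\liminf_NV(\nu^1_N).
\end{equation}

\medskip\noindent\textbf{Step 2.}
Let $\Psi$ be either $\mathcal C$ or $\chi_tk(X_t)$, with $t>0$ and $k$ bounded and Borel. Put $\bar\Psi(x)\doteq\E_{\theta_x}\Psi$. We claim that
\begin{equation}\label{LLN0}
\frac1N\sum_{j=1}^N\bar\Psi(X^j_0)\longrightarrow\E_\theta\Psi\quad\text{in }L^1.
\end{equation}
In case (b), approximate $\bar\Psi$ in $L^1(\nu)$ by a bounded continuous function $k'$. The law of large numbers holds for $k'$, and the error is at most $\int|\bar\Psi-k'|\,d\nu^1_N$, which converges to $\int|\bar\Psi-k'|\,d\nu$.

In case (a), it suffices to show that $\bar\Psi$ is continuous at $\nu$-almost every $x$. Let $x_n\to x$, and apply Step~1 with $X\sim\theta_x$, $x'=x_n$ and $\alpha'_t=u(t,X')$. Since $\theta_x$ is equivalent to $\Theta_{\delta_x}$, for $x$ outside a fixed $\nu$-null set we have $\alpha'\to\alpha$ almost everywhere. Thus \eqref{couple} tends to zero. Also $\Psi(X')\to\Psi(X)$ almost surely, because $O$ is open and $f$ is continuous in $\gamma$. As $X'$ has law $\theta_{x_n}$ under $\Prb'$, we get $\bar\Psi(x_n)\to\bar\Psi(x)$.

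\medskip\noindent\textbf{Step 3.}
For $\Psi=\mathcal C$, \eqref{LLN0} gives $J(\nu_N^1,u)\to J(\nu,u)=V(\nu)$. With \eqref{Vlsc}, it follows that $e_N\to0$.

The $\bar X^j$ are independent given the initial states. Hence \eqref{LLN0} implies the law of large numbers for $\chi_tk(X_t)$ along the decoupled system. Approximate $w$ in $L^1(\mathfrak p_t)$ by a finitely valued function $w'$, and apply this also to $k=\|w-w'\|$. We obtain the law of large numbers for $\Phi_t$. Dominated convergence gives $r_N\to0$.
\end{proof}

\section{Faster rates for convex costs}\label{SecFast}

For $q\in[2,\infty)$ let $q'\doteq q/(q-1)$, and consider the following condition.
\begin{itemize}
\item[(C$_q$)] The set $\Gamma$ is convex and $f$ is uniformly Lipschitz in $y$. There are $\lambda,L>0$ such that, for all $t$ and all $x\in O$, with $(t,x)$ suppressed,
\begin{gather*}
f\big(y,\tfrac{\gamma+\gamma'}2\big)\le\tfrac12f(y,\gamma)+\tfrac12f(y,\gamma')-\lambda|\gamma-\gamma'|^q,\\
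|f(y,\gamma)-f(y,\gamma')-f(y',\gamma)+f(y',\gamma')|\le L\|y-y'\|\,|\gamma-\gamma'|.
\end{gather*}
\end{itemize}
It holds, for instance, if $\Gamma$ is convex and $f=|\gamma|^q/q+f_1(t,x,y)$ with $f_1$ uniformly Lipschitz in $y$.

\begin{thrm}\label{ThFast}
Grant \textup{(R2)} and \textup{(C$_q$)}, and suppose that $\nu_N^1\ll\nu$. Then
\[
\eps_N\le C\,r_N^{q'}.
\]
In particular, $\eps_N\le C/N$ if $q=2$, $\nu_N=\nu^{\otimes N}$ and $\mathbb B$ is a Hilbert space.
\end{thrm}

We first introduce notation that is also used in the next section. Let
\[
M_t\doteq X_t-X_0-\int_0^t\big(u_r+\bar b(r,X_r,m_r)\big)dr,
\]
the martingale part of $X$ under $\theta$. By Lemma~\ref{LemInd}, every $\Psi\in L^2(\theta)$ can be written as
\begin{equation}\label{rep}
\Psi=\E_\theta[\Psi|\G_0]+\int_0^TD_t\Psi\cdot dM_t,
\end{equation}
with a unique progressive integrand $D\Psi$ taking values in $\Ran\sigma$. Set $Z\doteq D\mathcal C$ and
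\[
g_t(\gamma)\doteq\chi_t\big[f_t(m_t,\gamma)-f_t(m_t,u_t)\big]+Z_t\cdot(\gamma-u_t).
\]
The process $Z$ vanishes after $\tau$. It need not be bounded. However, $\mathcal C$ is bounded, so the Burkholder--Davis--Gundy (BDG) inequality bounds every moment of $I\doteq\int_0^T|Z_t|^2dt$ given $\G_0$.

\begin{proof}[Proof of Theorem~\ref{ThFast}]
Steps 1 and 2 use (C$_q$) only through the Lipschitz continuity of $f$ in $y$.

\medskip\noindent\textbf{Step 1.}
Starting from $\theta$, add the drift $\alpha-u$, where $\alpha$ is any control. By \eqref{rep}, the cost of the resulting controlled process is $J(\nu,u)$ plus the expectation of $\int_0^Tg_t(\alpha_t)dt$. Take for $\alpha_t$ a measurable minimizer of $g_t$. Since $g_t(u_t)=0$ and $u$ is optimal, we obtain
\begin{equation}\label{gpos}
g_t(\gamma)\ge0\quad\text{for all }\gamma\in\Gamma,\qquad dt\otimes\theta\text{-a.e.}
\end{equation}

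\medskip\noindent\textbf{Step 2.}
Under $\Q^v$, the process $M(X^1)$ has the bounded drift $v-u+\Delta^1$. Removing it gives $X^1$ the law $\frac{d\nu^1_N}{d\nu}(X_0)\,\theta$. Hence \eqref{rep} and \eqref{gpos} apply to $X^1$, and all moments of $I$ given $\F_0$ are bounded under $\Q^v$. Inserting \eqref{rep} for $\mathcal C$ into \eqref{cost} yields
\begin{equation}\label{ident}
J^N(v)=J(\nu_N^1,u)+\E^v\rho+\E^v\int_0^T\big(g_t(v_t)+c_t(v_t)\big)dt,
\end{equation}
where
\begin{align*}
\rho&\doteq\int_0^T\Big(Z_t\cdot\Delta^1_t+\chi_t\big[f_t(m^N_t,u_t)-f_t(m_t,u_t)\big]\Big)dt,\\
c_t(\gamma)&\doteq\chi_t\big[f_t(m^N_t,\gamma)-f_t(m^N_t,u_t)-f_t(m_t,\gamma)+f_t(m_t,u_t)\big].
\end{align*}
The path functional $\rho$ does not depend on $v$, and $\rho^2\le C(1+I)\int_0^T\|\tilde m_t\|^2dt$. Use Lemma~\ref{LemConc}, conditioning on $\F_0$ in the term with $\hat r_N$:
\begin{equation}\label{rho2}
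\E^v\rho^2\le C\,\E^v\big[(1+I)(\hat r_N^2+U^+/N)\big]\le Cr_N^2.
\end{equation}

\medskip\noindent\textbf{Step 3.}
We may assume that $v=u$ after $\tau^1$, as this does not affect $J^N(v)$. Set
\[
a^2\doteq\E^v\int_0^T|v_t-u_t|^2dt.
\]
The measures $\Q^v$ and $\Q^u$ differ only by the drift $v-u$ of $X^1$, so $\Ent(\Q^v|\Q^u)\le Ca^2$. By \eqref{hell} and \eqref{rho2},
\[
|\E^v\rho-\E^u\rho|\le Cr_Na.
\]
The second inequality in (C$_q$) and Lemma~\ref{LemConc} give $\E^v\int_0^T|c_t(v_t)|dt\le Cr_Na$. The first inequality in (C$_q$), together with \eqref{gpos} at $(\gamma+u_t)/2$, gives
\begin{equation}\label{growth}
g_t(\gamma)\ge2\lambda\chi_t|\gamma-u_t|^q.
\end{equation}
Since $q\ge2$, it follows from \eqref{ident} and Jensen's inequality that
\begin{equation}\label{master}
J^N(u)-J^N(v)\le Cr_Na-ca^q.
\end{equation}
Maximizing over $a\ge0$ completes the proof.
\end{proof}

\begin{rem}
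Inequality \eqref{mdev} below controls $p^N_t-p_t$ as well as $\tilde m_t$. Theorems~\ref{ThRate}, \ref{ThChaos} and~\ref{ThFast} therefore remain true, with the same proofs, if the argument $m^N_t$ of the coefficients is replaced by $(m^N_t,p^N_t)$. This allows dependence on the fraction of absorbed players, as in \cite{CGL}.
\end{rem}

\section{Exact asymptotics of the Nash error}\label{SecExact}

In this section we grant (R2) and assume that $\nu_N=\nu^{\otimes N}$ and $\mathbb B=\R^{d_0}$. We also assume:
\begin{itemize}
\item[(D)] The derivatives $\nabla_y\bar b$ and $\nabla_yf$ exist and are bounded. For each $(t,x)$, they are continuous in the remaining variables.
\end{itemize}

\subsection{The Gaussian environment}

Let $\HH\doteq L^2([0,T],\R^{d_0})$; the representation \eqref{rep} extends to $\HH$-valued variables. On $(\X,\theta)$ put $b_t\doteq\nabla_y\bar b(t,X_t,m_t)$, and define two $\HH$-valued random variables by
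\[
\psi^0(t)\doteq\frac{\chi_t\,(w(X_t)-m_t)}{p_t},\qquad\ell(t)\doteq\chi_t\nabla_yf_t(m_t,u_t)+b_t^{\mathsf T}Z_t.
\]
The first is bounded and centred, and describes the direct effect of one player on $m^N$. The second has moments of all orders, and is the sensitivity of a player's cost to $m$. The response of the population is described by the operator
\[
\mathcal Kh\doteq\E_\theta\int_0^TD_r\psi^0\cdot b_rh(r)\,dr,\qquad h\in\HH.
\]
Its kernel is square integrable. It is a Volterra kernel, because $\psi^0(t)$ is $\G_t$-measurable. Such an operator has spectral radius zero, so
\[
\psi\doteq(\mathrm{Id}-\mathcal K)^{-1}\psi^0=\sum_{k\ge0}\mathcal K^k\psi^0
\]
is bounded and centred, and $\psi\one_{[0,t]}$ is $\G_t$-measurable.

On the \emph{limit space}, with expectation $\mathbb E$, let $X$ have law $\theta$. Let $G$ be an independent continuous centred Gaussian process in $\HH$, with independent increments, such that $G_t$ has the covariance of $\E_\theta[\psi|\G_t]$. We use the filtration generated by $(X,G)$. Set
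\[
\eta\doteq G_T,\qquad\zeta_t\doteq\langle D_t\ell,G_t\rangle_\HH\in\R^d.
\]
Since $(G_T-G_t)\one_{[0,t]}=0$, the process $t\mapsto\eta_t$ has a progressive version. It is the limit of $\sqrt N\tilde m$, and $G_t$ is its forecast at time $t$. The process $\zeta$ vanishes after $\tau$. Finally, let
\[
\Lambda_t(\gamma)\doteq-\chi_t\big[\nabla_yf_t(m_t,\gamma)-\nabla_yf_t(m_t,u_t)\big]\cdot\eta_t-\zeta_t\cdot(\gamma-u_t),
\]
and let $\Gamma_t\doteq\{\gamma\in\Gamma:g_t(\gamma)=0\}$ be the set of optimal actions. We write $\mathbb E^v$ for expectation after adding the drift $v-u$ to $X$.

\begin{thrm}\label{ThExact}
Under the assumptions of this section, the following hold.
\begin{itemize}
\item[(i)] We have
\[
\lim_{N\to\infty}\sqrt N\,\eps_N=\kappa\doteq\sup\Big\{\mathbb E^v\int_0^T\Lambda_t(v_t)\,dt:\ v\text{ progressive},\ v_t\in\Gamma_t\Big\}.
\]
Moreover, $\kappa=0$ if and only if $\Lambda_t$ vanishes on $\Gamma_t$ almost everywhere. This is the case if $\Gamma_t=\{u_t\}$ before $\tau$.

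\item[(ii)] Suppose that \textup{(C$_q$)} holds, and that $\nabla_\gamma\nabla_yf$ exists, is bounded and is continuous in $(y,\gamma)$. Put
\[
\xi_t\doteq\nabla_\gamma\nabla_yf_t(m_t,u_t)\,\eta_t+\zeta_t,\qquad g^*_t(z)\doteq\chi_t\max_{\gamma\in\Gamma}\{-z\cdot(\gamma-u_t)-g_t(\gamma)\}.
\]
Then
\[
\eps_N=\mathbb E\int_0^Tg_t^*\big(N^{-1/2}\xi_t\big)dt+o\big(N^{-q'/2}\big).
\]
If in addition $q=2$, $f$ is twice differentiable in $\gamma$, and $u_t$ is interior to $\Gamma$ before $\tau$, then
\[
\lim_{N\to\infty}N\eps_N=\frac12\,\mathbb E\int_0^{\bar\tau}\xi_t\cdot\big(\nabla^2_\gamma f_t(m_t,u_t)\big)^{-1}\xi_t\,dt.
\]
\end{itemize}
\end{thrm}

\subsection{Proof of Theorem~\ref{ThExact}}

\noindent\textbf{Step 1.}
Write $s\doteq N^{-1/2}$ and $\Q\doteq\Q^u$, and let $M^j$ be the martingale part of $X^j$ under $\Q$. By Lemma~\ref{LemInd}, $\rho/s$ has a martingale representation with respect to $(M^1,\dots,M^N)$. Let $\zeta_N$ be the $\Ran\sigma$-valued integrand of $M^1$; it vanishes after $\tau^1$. Put $\eta_N\doteq\tilde m/s$. Then $\E^v\rho-\E^u\rho=s\,\E^v\int_0^T\zeta_N\cdot(v-u)\,dt$, and \eqref{ident} becomes
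\begin{equation}\label{gain}
J^N(u)-J^N(v)=\E^v\int_0^TA^N_t(v_t)\,dt,\qquad A^N_t(\gamma)\doteq-g_t(\gamma)-c_t(\gamma)-s\,\zeta_N(t)\cdot(\gamma-u_t).
\end{equation}

Let $\Pi_n$ be the projection on the first $n$ vectors of an orthonormal basis of $\HH$. For a process $G^{(n)}$ with values in $\Pi_n\HH$, set
\begin{equation}\label{fin}
\eta^{(n)}_t\doteq G^{(n)}_t(t),\qquad\zeta^{(n)}_t\doteq\langle D_t\ell,G^{(n)}_t\rangle_\HH.
\end{equation}
Define $\Lambda^{(n)}$ and $\xi^{(n)}$ from these processes. On the limit space take $G^{(n)}=\Pi_nG$. Then $(\eta^{(n)},\zeta^{(n)})\to(\eta,\zeta)$ in $L^2$; for the first component, note that $\eta^{(n)}_t$ is the conditional expectation of $(\Pi_n\eta)_t$ at time $t$.

Let $\hat\Q$ be obtained from $\Q$ by decoupling player~1. On an enlargement of the $N$-player space, Lemma~\ref{LemGauss} provides $G^{(n)}$ such that $(X^1,G^{(n)})$ has the law of $(X,\Pi_nG)$ under $\hat\Q$, and
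\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{N\to\infty}\E_\Q\int_0^T\big(|\eta_N-\eta^{(n)}|^2+|\zeta_N-\zeta^{(n)}|^2\big)dt=0.
\end{equation}
With $\Xi_N\doteq|\eta_N|+|\zeta_N|$, that lemma also shows that $\Xi_N^2$ is uniformly integrable for $dt\otimes\Q$, and that $\int_0^T\Xi_N^2dt$ has bounded moments.

The law of $X^1$ under $\Q$ has a density bounded in $L^2(\theta)$. Consequently, if a bounded function of $(t,x,y,\gamma)$ is continuous in $(y,\gamma)$, its modulus of continuity at $(t,X^1_t)$, evaluated at radii tending to zero in $dt\otimes\Q$-measure, tends to zero in measure. We denote such bounded quantities by $o_N$.

\medskip\noindent\textbf{Step 2.}
We prove (i). By Lemma~\ref{LemValue}, the supremum in \eqref{gain} is unchanged if $v$ may use the enlarged filtration. By (D),
\[
\max_\gamma\big|s^{-1}A^N+s^{-1}g-\Lambda^{(n)}\big|\le C\big(|\eta_N-\eta^{(n)}|+|\zeta_N-\zeta^{(n)}|\big)+o_N|\eta_N|.
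\]
The densities $d\Q^v/d\Q$ are bounded in $L^2$. Hence, up to an error that vanishes as $N\to\infty$ and then $n\to\infty$,
\begin{equation}\label{pen}
\sqrt N\eps_N\quad\text{equals}\quad\sup_v\E^v\int_0^T\big(\Lambda^{(n)}_t(v_t)-\sqrt Ng_t(v_t)\big)dt.
\end{equation}
For $\mu\in[0,\infty]$, with $\infty\cdot0=0$, define on the limit space
\[
\kappa^{(n)}_\mu\doteq\sup_v\mathbb E^v\int_0^T\big(\Lambda^{(n)}_t(v_t)-\mu g_t(v_t)\big)dt.
\]
By Lemmas~\ref{LemInd}(b) and~\ref{LemValue}, it suffices to use controls adapted to $(X,\Pi_nG)$. The same value is therefore obtained on the enlarged $N$-player space, starting from $\hat\Q$.

We bound the supremum in \eqref{pen} from above by replacing $\sqrt N$ with a fixed $\mu<\infty$, which is allowed by \eqref{gpos} for large $N$. We bound it from below by restricting to $v_t\in\Gamma_t$. In both bounds the functional is bounded in $L^2$, uniformly in $N$ and $v$. Decoupling player~1 has entropy $O(1/N)$, uniformly in $v$, so by \eqref{hell} it changes both bounds by $O(s)$. Thus all limit points of the supremum lie in $[\kappa^{(n)}_\infty,\kappa^{(n)}_\mu]$.

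By Lemma~\ref{LemValue}, $\kappa^{(n)}_\mu\to\kappa^{(n)}_\infty$ as $\mu\to\infty$. The $L^2$ convergence of $(\eta^{(n)},\zeta^{(n)})$ gives $\kappa^{(n)}_\infty\to\kappa$. Hence $\sqrt N\eps_N\to\kappa$.

Since $\Lambda_t(u_t)=0$, a pointwise maximizer shows that $\kappa=0$ if and only if $\Lambda_t\le0$ on $\Gamma_t$ almost everywhere. The symmetry $G\mapsto-G$ turns this inequality into an equality.

\medskip\noindent\textbf{Step 3.}
We prove (ii). Let $a^N_t\doteq\max_\gamma A^N_t(\gamma)$. By \eqref{growth} and (C$_q$), we have $0\le a^N\le C(s\Xi_N)^{q'}$, and before $\tau^1$ every maximizer satisfies
\begin{equation}\label{loc}
|\gamma-u_t|\le C\big(s\,\Xi_N(t)\big)^{q'-1}.
\end{equation}
In particular, $s^{-q'}\int_0^Ta^Ndt$ is bounded in $L^2(\Q)$.

Consider the strategies $v$ that equal $u$ after $\tau^1$ and satisfy $J^N(v)\le J^N(u)$. They suffice to compute $\eps_N$, and by \eqref{gain} they include a pointwise maximizer of $A^N$. By \eqref{master}, $\Ent(\Q^v|\Q)\to0$ uniformly over these strategies. Using \eqref{gain} and \eqref{hell}, we conclude that
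\[
\eps_N=\E_\Q\int_0^Ta^N_t\,dt+o(s^{q'}).
\]

Put $\xi_N\doteq\nabla_\gamma\nabla_yf_t(m_t,u_t)\eta_N+\zeta_N$. The maximizers in $g^*_t(s\xi_N)$ also satisfy \eqref{loc}. Taylor expansion of $c_t$ on the set \eqref{loc} gives
\[
|a^N-g^*(s\xi_N)|\le o_N\,(s\Xi_N)^{q'}.
\]
By uniform integrability, the right side has expected integral $o(s^{q'})$. The bound on the maximizers also yields
\begin{equation}\label{gLip}
|g_t^*(z)-g_t^*(z')|\le C(|z|+|z'|)^{q'-1}|z-z'|,\qquad g_t^*(0)=0.
\end{equation}
We now replace $\xi_N$ by $\xi^{(n)}$, using \eqref{approx} and \eqref{gLip}. Next we replace $\Q$ by $\hat\Q$, using \eqref{hell}. Finally, on the limit space, we replace $\xi^{(n)}$ by $\xi$. The total error, divided by $s^{q'}$, vanishes as $N\to\infty$ and then $n\to\infty$. This proves the first formula in (ii).

In the interior case, $s^{-2}g_t^*(sz)\to\frac12\chi_t\,z\cdot(\nabla^2_\gamma f_t(m_t,u_t))^{-1}z$. The second formula follows from \eqref{gLip} and dominated convergence. \qed

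\section{Lower bounds and counterexamples}\label{SecEx}

\subsection{Optimality of the rates}

For $q<\infty$ let $k_q(\gamma)\doteq|\gamma|^q/q$. For $q=\infty$ let $k_q\doteq0$ and $q'\doteq1$; this is the case of Theorem~\ref{ThRate}. In both propositions below, $\sigma$ is the identity, $\bar b=0$, $\Gamma$ is the closed unit ball, all players start at $0$, and $u=0$. The flow $\mathfrak p$ is the conditional flow of Brownian motion.

\begin{prop}\label{PrSharp}
Let $q\in[2,\infty]$, $d=d_0=1$, $O=(-\pi/2,\pi/2)$ and
\[
w(x)=\sin2x,\qquad f=1+k_q(\gamma)+y\sin2x,\qquad F(t,x)=T-t.
\]
Then $(\delta_0,u,\mathfrak p)$ is a feedback solution, and $N^{q'/2}\eps_N$ has a finite positive limit.
\end{prop}

\begin{proof}
By symmetry $m=0$. A control $\alpha$ then costs $T+\E\int_0^{\bar\tau}k_q(\alpha_t)dt$, so $u$ is optimal. We have $Z=0$, $g_t=\chi_tk_q$, $\mathcal K=0$ and $\ell(t)=p_t\psi(t)=\chi_t\sin2X_t$. The process $e^{2t}\chi_t\sin2X_t$ is a martingale under $\theta$. Hence, for $r>t$,
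\[
D_t\ell(r)=2e^{-2(r-t)}\chi_t\cos2X_t,\qquad\E_\theta[\psi(r)|\G_t]=e^{-2(r-t)}p_r^{-1}\chi_t\sin2X_t,
\]
while $D_t\ell(r)=0$ for $r<t$. Given $X$, the variable $\xi_t=\zeta_t$ is thus centred Gaussian with standard deviation
\[
2\chi_t\,|\cos2X_t|\,\big(\E_\theta[\chi_t\sin^22X_t]\big)^{1/2}\int_t^Te^{-4(r-t)}\,\frac{dr}{p_r}.
\]
This is positive almost everywhere before $\bar\tau$.

For $q<\infty$, we have $g^*_t(z)=\chi_t|z|^{q'}/q'$ when $|z|\le1$. Theorem~\ref{ThExact}(ii) gives the limit $\frac1{q'}\mathbb E\int_0^T|\zeta_t|^{q'}dt>0$. For $q=\infty$, we have $\Gamma_t=\Gamma$ and $\Lambda_t(\gamma)=-\zeta_t\gamma$, so $\kappa>0$ by Theorem~\ref{ThExact}(i).
\end{proof}

\begin{prop}\label{PrWass}
Let $q\in[2,\infty]$ and $d\ge3$. Let $O$ be the unit ball and $w(x)=\delta_x$, as in Remark~\ref{RemIID}. Let $\phi$ be the positive first Dirichlet eigenfunction of $O$, scaled so that $|\nabla\phi|\le1$ and extended by zero. Take
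\[
f=k_q(\gamma)+\phi(x)\,\|y-m_t\|,\qquad F=0.
\]
Then $(\delta_0,u,\mathfrak p)$ is a feedback solution, and $cN^{-q'/d}\le\eps_N\le CN^{-q'/d}$ for large $N$.
\end{prop}

\begin{proof}
The feedback $u$ has cost zero in the MFG, so it is optimal. The upper bound follows from Theorems~\ref{ThRate} and~\ref{ThFast}.

Let $v_t=-a\chi_t\nabla\phi(X^1_t)$ with $0<a\le1$. If $\lambda_1$ is the first eigenvalue of $-\frac12\Delta$, It\^o's formula gives
\[
\E^u[\chi_t\phi(X^1_t)]-\E^v[\chi_t\phi(X^1_t)]=a\int_0^te^{-\lambda_1(t-r)}\,\E^v\big[\chi_r|\nabla\phi(X^1_r)|^2\big]dr.
\]
This is non-negative, and at least $ca$ for $t\ge T/2$.

Let $\tilde m'_t$ be $\tilde m_t$ computed without player~1. It is independent of $X^1$, and its law does not depend on $v$. The number of other survivors is binomial with parameters $N-1$ and $p_t$, so $\E^v\|\tilde m_t-\tilde m_t'\|\le C/N$, and likewise under $\Q^u$. For $t\ge T/2$ the densities of $\mathfrak p_t$ are uniformly bounded. Testing against the truncated distance to the at most $N$ atoms of the empirical measure gives $\|\tilde m'_t\|\ge cN^{-1/d}$. Therefore
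\[
J^N(u)-J^N(v)\ge caN^{-1/d}-Ca^q\one_{\{q<\infty\}}-C/N.
\]
Take for $a$ a small multiple of $N^{-(q'-1)/d}$, and note that $q'/d<1$.
\end{proof}

\subsection{Necessity of the hypotheses}

The counterexample of \cite[Section~7]{CF} has $\sigma=0$ and a singular initial distribution. Its mechanism is a boundary that is touched in the limit but missed by finitely many players. We use the same mechanism to show that (R1) is the exact condition on the direction of the interaction.

\begin{prop}\label{PrDeg}
Let $\sigma$ be any $d\times d$ matrix, and let $\mathsf e\notin\Ran\sigma$. There is a model with $\bar b$ parallel to $\mathsf e$, a bounded smooth domain, and coefficients Lipschitz in $(x,y,\gamma)$, with the following property. It has a feedback solution with Lipschitz $u(t,\cdot)$, absolutely continuous $\nu$ and $p_T>0$, such that $\inf_N\eps_N>0$ for $\nu_N=\nu^{\otimes N}$.
\end{prop}

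\begin{proof}
Choose $\mathsf n\in\ker\sigma^{\mathsf T}$ with $\mathsf n\cdot\mathsf e=1$. Use the coordinates $z=\mathsf n\cdot x$ and $x'=x-z\mathsf e$, so that the noise acts only on $x'$. Let $T=2$, and take a bounded smooth domain with
\[
\{-3<z<1,\ |x'|<1\}\subset O\subset\{z<1\}.
\]
Let $\nu$ be absolutely continuous, with mass $1/2$ on each of the sets
\[
A=\{0\le z\le\tfrac12,\ |x'|\le\tfrac12\},\qquad B=\{-2\le z\le-1,\ |x'|\le\tfrac12\}.
\]
Let $w$ be bounded, Lipschitz and equal to $z$ on $O$. Set
\[
\Gamma=[0,2]\,\mathsf e,\qquad f=(t-1)^+\min(z^+,1),\qquad F=0,\qquad u_t=\one_{\{t<1\}}(1-|z_0|)^+\,\mathsf e.
\]
Let $\mathfrak p$ be the conditional flow of $dX=u\,dt+\sigma\,dW$, with means $m_t$, and define
\[
\bar b(t,x,y)\doteq-\min\big(|y-m_t|,\tfrac14\big)\,\mathsf e.
\]
In the MFG, $\bar b$ vanishes. Players starting in $A$ leave by time $1$, and those starting in $B$ keep $z\le-1$. The cost is zero, so we have a feedback solution. Moreover $p_T\ge c_0/2$, where $c_0\doteq\Prb(\sup_{t\le2}|\sigma W_t|<1/2)>0$.

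The $N$-player system is well posed if player~1 uses $u$ or $2u$, since its drift is Lipschitz between the finitely many absorption times. Almost surely $m^N_0\ne m_0$, and both flows are right-continuous at zero. Hence $\int_0^t|\bar b(r,X^1_r,m_r^N)|dr>0$ for all $t>0$.

If player~1 starts in $A$ and uses $u$, then $-1/2\le z_t<1$ for all $t$, and $z_t\ge1/2$ for $t\ge1$. With conditional probability at least $c_0$, this player survives and pays at least $1/4$. Thus $J^N(u)\ge c_0/8$. Under $2u$, a player starting in $A$ would have $z_1\ge5/4$, and so leaves before time $1$. Thus $J^N(2u)=0$, and $\eps_N\ge c_0/8$.
\end{proof}

\begin{rem}
Three further hypotheses cannot be dropped. In each example, $d=1$, $\bar b=0$, $O=(-1,1)$, $w(x)=x$ on $O$, and $\nu=\delta_0$.
\begin{itemize}
\item \emph{The alternative \textup{(a)} or \textup{(b)} in Theorem~\ref{ThChaos}.} Take $\sigma=1$, $\Gamma=[0,1]$, $f=\gamma^2$, $F=0$ and $u_t=\one_{\{X_0\ne0\}}$. This gives a feedback solution. If all players start at $1/(N+1)$, then $\eps_N=\E\bar\tau^1$ is bounded away from zero.

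\item \emph{The mixed Lipschitz bound in \textup{(C$_2$)}.} Take $\sigma=1$, $\Gamma=[-1,1]$, $f=\gamma^2+|\gamma-y|$, $F=0$ and $u=0$, so that $m=0$. With all players starting at $0$, the central limit theorem gives $J^N(u)\ge cN^{-1/2}$. The deviation $v=m^N$ costs $O(1/N)$.

\item \emph{The condition $p_T>0$.} Take $\sigma=0$, $T=2$, $\Gamma=[0,1]$, $F=2-t$, $u=1$ and $f=1-(t-1)^+\min(1,(2y+1)^+)$. Everybody leaves at time $1$, and we may choose $\mathfrak p_t=\delta_{-1/2}$ for $t\ge1$. All controls then cost $2$ in the MFG. In the $N$-player game, $u$ costs $2$ and $v=0$ costs $3/2$.
\end{itemize}
\end{rem}

\appendix
\section*{Appendix}

\section{Martingale representation and control values}

We use the following consequence of \cite[Theorem~III.4.29]{JS}. Suppose that the law of a continuous semimartingale is the only solution of its martingale problem with the given initial distribution. Then every square integrable functional of the process is its conditional expectation given the initial value, plus a stochastic integral with respect to the martingale part.

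\begin{lemma}\label{LemInd}
Let $Y^1,\dots,Y^n$ be continuous semimartingales for a filtration $(\F_t)$, with mutually orthogonal martingale parts. Suppose that the drift of $Y^j$ is a bounded progressive functional of $Y^j$, that its bracket is deterministic, and that these characteristics and the initial distribution determine its law.
\begin{itemize}
\item[(a)] Given $\F_0$, the $Y^j$ are independent, and the conditional law of $Y^j$ is its conditional law given $Y^j_0$.
\item[(b)] Every square integrable martingale of the filtration generated by $(Y^1,\dots,Y^n)$ is its initial value plus a stochastic integral with respect to the martingale parts. In particular, it is a continuous $(\F_t)$-martingale.
\end{itemize}
\end{lemma}

\begin{proof}
By the result just quoted, bounded functionals $\Psi_j(Y^j)$ are terminal values of mutually orthogonal bounded $(\F_t)$-martingales, started at $\E[\Psi_j(Y^j)|Y^j_0]$. Their product is a martingale, which proves (a). By It\^o's product rule, it has the form stated in (b). Such products are total in $L^2$, which proves (b).
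\end{proof}

\begin{lemma}\label{LemValue}
Grant \textup{(R2)}, and let $M=\sigma W$ be the martingale part of a state process for a filtration $(\F_t)$. Let $(\F'_t)$ be a subfiltration to which $M$ is adapted, and whose square integrable martingales are continuous $(\F_t)$-martingales. Let $u_t\in\Gamma$, $A_t(\gamma)$ and $g_t(\gamma)\ge0$ be $(\F'_t)$-progressive. Suppose that $A$ and $g$ are continuous in $\gamma$, that $g_t(u_t)=0$, and that $\max_\gamma(|A|+g)$ is square integrable. For $\mu\in[0,\infty]$, let
\[
\kappa_\mu\doteq\sup_v\E^v\int_0^T\big(A_t(v_t)-\mu g_t(v_t)\big)dt,
\]
where $\E^v$ refers to adding the drift $v-u$. Then $\kappa_\mu$ is the same for $(\F_t)$- and for $(\F'_t)$-progressive controls, and $\kappa_\mu\to\kappa_\infty$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Set $h_\mu(t,z)\doteq\max_\gamma\{A_t(\gamma)-\mu g_t(\gamma)+z\cdot(\gamma-u_t)\}$. This driver is Lipschitz in $z$, uniformly in $\mu$, and $|h_\mu(t,0)|\le\max_\gamma|A_t|$. By the standard $L^2$ theory of backward equations \cite{EPQ}, there is a unique square integrable $(\F'_t)$-solution of
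\[
Y^\mu_t=\int_t^Th_\mu(r,Z^\mu_r)\,dr-\int_t^TZ^\mu_r\cdot dM_r-(N^\mu_T-N^\mu_t),
\]
with $Z^\mu\in\Ran\sigma$ and $N^\mu$ a martingale orthogonal to $M$. It is also a solution for $(\F_t)$. For any $(\F_t)$-progressive $v$,
\[
\E Y^\mu_0=\E^v\int_0^T\big(h_\mu(t,Z^\mu_t)-Z^\mu_t\cdot(v_t-u_t)\big)dt\ge\E^v\int_0^T\big(A_t(v_t)-\mu g_t(v_t)\big)dt.
\]
Equality holds for an $(\F'_t)$-progressive maximizer. Thus $\kappa_\mu=\E Y^\mu_0$ for both classes of controls.

By compactness of $\Gamma$, $h_\mu\downarrow h_\infty$ pointwise. The usual stability estimate
\[
\E|Y^\mu_0-Y^\infty_0|^2\le C\,\E\int_0^T|h_\mu-h_\infty|^2(t,Z^\infty_t)\,dt
\]
and dominated convergence complete the proof.
\end{proof}

\section{Concentration of the empirical means}

\begin{lemma}\label{LemConc}
Grant \textup{(R1)}. There are a constant $C_0$ and functions $\hat r_N$ of the initial states, with $\E\hat r_N^2\le Cr_N^2$, such that for every admissible $v$,
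\[
\int_0^T\|\tilde m_t\|^2dt=C_0\big(\hat r_N^2+U/N\big)\qquad\text{with}\qquad\E^ve^U\le e.
\]
In particular, $\E^v\int_0^T\|\tilde m_t\|^2dt\le Cr_N^2$. If $\nu_N=\nu^{\otimes N}$ and $\mathbb B=\R^{d_0}$, then every moment of $N\int_0^T|\tilde m_t|^2dt$ is bounded uniformly in $N$ and $v$.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
The identity
\[
p_t\,\tilde m_t=(p^N_tm^N_t-p_tm_t)-(p^N_t-p_t)\,m^N_t
\]
holds even if all players have been absorbed. Since $p_t\ge p_T>0$,
\begin{equation}\label{mdev}
\|\tilde m_t\|+|p_t^N-p_t|\le C\Big(S_t+\frac1N\Big),\qquad S_t\doteq\Big\|\frac1N\sum_{j=2}^N\big(\Phi_t(X^j)-\E_\theta\Phi_t\big)\Big\|.
\end{equation}
Write $\Q\doteq\Q^v$, and let $\Prb$ be obtained by decoupling players $2,\dots,N$. By Lemma~\ref{LemInd}, under $\Prb$ and given $\F_0$, these players are independent with laws $\theta_{X^j_0}$. Hence $\bar S_t\doteq\E_\Prb[S_t|\F_0]$ is a function of the initial states that does not depend on $v$. The variable $\hat r_N^2\doteq\int_0^T\bar S_t^2dt$ has expectation at most $Cr_N^2$.

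Changing one path changes $S_t$ by at most $C/N$. McDiarmid's bounded differences inequality \cite{McD} therefore gives $\Prb(|S_t-\bar S_t|>a\mid\F_0)\le2e^{-Na^2/C}$ for $a>0$. Thus, for some $c>0$,
\begin{equation}\label{subg}
\E_\Prb\exp\big(cN(S_t-\bar S_t)^2\big)\le2.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Let $\vartheta\doteq(\sigma^+\Delta^j)_{j\ge2}$ and $\boldsymbol W\doteq(W^j)_{j\ge2}$. By \eqref{mdev}, $|\vartheta_t|^2\le C(1+NS_t^2)$. Moreover,
\[
\log\frac{d\Q}{d\Prb}\Big|_{\F_t}=\log\mathcal E\Big(\int\vartheta\cdot d\boldsymbol W\Big)_t+\int_0^t|\vartheta_r|^2dr.
\]
Let $\mathbf R$ be any probability measure with bounded density with respect to $\Q$. We use the entropy inequality $\E_{\mathbf R}Y\le\Ent(\mathbf R|\Q)+\log\E_\Q e^Y$. It shows that the first term on the right has $\mathbf R$-expectation at most $\Ent(\mathbf R|\Q)$. Writing $\Ent_t$ for relative entropy on $\F_t$, we obtain
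\[
\Ent_t(\mathbf R|\Prb)\le2\Ent(\mathbf R|\Q)+C+CN\,\E_{\mathbf R}\int_0^tS_r^2\,dr.
\]
Put $k(t)\doteq N\E_{\mathbf R}(S_t-\bar S_t)^2$. The entropy inequality for $\Prb$ and \eqref{subg} give $c\,k(t)\le\Ent_t(\mathbf R|\Prb)+\log2$. Hence
\[
k(t)\le C\Big(1+\Ent(\mathbf R|\Q)+N\E_{\mathbf R}\hat r_N^2+\int_0^tk(r)\,dr\Big).
\]
Gronwall's lemma and \eqref{mdev} yield a constant $C_0$, independent of $\mathbf R$, such that
\[
N\,\E_{\mathbf R}\int_0^T\|\tilde m_t\|^2dt\le C_0\big(1+\Ent(\mathbf R|\Q)+N\E_{\mathbf R}\hat r_N^2\big).
\]

\medskip\noindent\textbf{Step 3.}
Define $U$ by the identity in the statement; it is bounded for fixed $N$. Step~2 says that $\E_{\mathbf R}U-\Ent(\mathbf R|\Q)\le1$. Taking $d\mathbf R$ proportional to $e^Ud\Q$ gives $\log\E_\Q e^U\le1$.

In the independent finite-dimensional case, Hoeffding's inequality bounds all moments of $\sqrt NS_t$ under $\Prb$. By Jensen's inequality, all moments of $N\hat r_N^2$ are then bounded, and the last assertion follows.
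\end{proof}

\section{Gaussian approximation}

We use the assumptions and notation of Section~\ref{SecExact}.

\begin{lemma}\label{LemGauss}
Enlarge the $N$-player space by an independent $\F_0$-measurable uniform variable and an independent $n$-dimensional Wiener process. It then carries a $\Pi_n\HH$-valued $\hat\Q$-martingale $G^{(n)}$ such that $(X^1,G^{(n)})$ has the law of $(X,\Pi_nG)$ under $\hat\Q$, and \eqref{approx} holds. Moreover, $\int_0^T\Xi_N^2dt$ has bounded moments of all orders under $\Q$, and $(\Xi_N^2)_N$ is uniformly integrable for $dt\otimes\Q$.
\end{lemma}

\begin{proof}
Let $\Prb\doteq\theta^{\otimes N}$. By \eqref{ent} and Lemma~\ref{LemConc}, $\Ent(\Q|\Prb)\le C$. By the entropy inequality, convergence in $\Prb$-probability therefore implies convergence in $\Q$-probability. Also, under $\Q$ the law of each $X^j$ has a density bounded in $L^2(\theta)$. The moments of $\|\eta_N\|_\HH$ are bounded by Lemma~\ref{LemConc}. Hence so are those of $\rho/s$ and, by the BDG inequality, those of $\int_0^T|\zeta_N|^2dt$.

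\medskip\noindent\textbf{Step 1.}
For a bounded centred $\HH$-valued functional $\Psi$, define the $\Q$-martingale
\[
\mathbf M_t(\Psi)\doteq\frac1{\sqrt N}\sum_{j=2}^N\Big(\E_\theta[\Psi|\G_0](X^j)+\int_0^tD_r\Psi(X^j)\cdot dM^j_r\Big).
\]
The BDG and Jensen inequalities, with the bound on the marginal densities, give
\begin{equation}\label{Mbound}
\|\mathbf M_T(\Psi)\|_{L^k(\Q;\HH)}\le C_k\|\Psi\|_{L^{2k}(\theta;\HH)},\qquad k\ge2.
\end{equation}
The definition of $m^N$ and the representation \eqref{rep} yield
\[
\frac{p^N}{p}\,\eta_N=\frac1{\sqrt N}\sum_{j=1}^N\psi^0(X^j)=\mathbf M_T(\psi^0)+\mathcal K_N\eta_N+O(s).
\]
Here
\[
\mathcal K_Nh\doteq\frac1N\sum_{j=2}^N\int_0^TD_r\psi^0(X^j)\cdot b^{j,N}_rh(r)\,dr,
\]
and $b^{j,N}_r$ is the average of $\nabla_y\bar b(r,X^j_r,\cdot)$ over the segment from $m_r$ to $m^N_r$.

Under $\Prb$, replacing $b^{j,N}$ by $b(X^j)$ changes $\mathcal K_N$ by an operator whose expected squared Hilbert--Schmidt norm is at most
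\[
\E_\Prb\int_0^T\|D_r\psi^0(X^2)\|^2\,|b^{2,N}_r-b_r(X^2)|^2dr.
\]
This tends to zero by (D) and dominated convergence. The law of large numbers now gives $\mathcal K_N\to\mathcal K$ in Hilbert--Schmidt norm, and the Glivenko--Cantelli theorem gives $\sup_t|p^N_t-p_t|\to0$. Both hold in $\Prb$-probability, hence in $\Q$-probability.

As $\eta_N$ is bounded in probability, $(\mathrm{Id}-\mathcal K)\eta_N-\mathbf M_T(\psi^0)\to0$ in $\Q$-probability. Applying $(\mathrm{Id}-\mathcal K)^{-1}$ and using the moment bounds, we obtain
\begin{equation}\label{lin}
\eta_N-\mathbf M_T(\psi)\longrightarrow0\quad\text{in }L^4(\Q;\HH).
\end{equation}

\medskip\noindent\textbf{Step 2.}
Fix $n$. The $n$-dimensional martingale $\mathbf M(\Pi_n\psi)$ is orthogonal to $M^1$. Its bracket is $\int\Sigma_N(r)dr$, where $\Sigma_N$ is an empirical average over players $2,\dots,N$. By the law of large numbers under $\Prb$ and the moment bounds, $\Sigma_N\to\Sigma$ in $L^1(dr\otimes\Q)$, where $\int\Sigma(r)dr$ is the bracket of $\Pi_nG$. Using the auxiliary Wiener process, write
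\[
d\mathbf M(\Pi_n\psi)=\Sigma_N^{1/2}\,dB,
\]
with $B$ an $n$-dimensional Wiener process orthogonal to $M^1$.

The initial value $\mathbf M_0(\Pi_n\psi)$ is a normalized sum of independent identically distributed bounded vectors, independent of $X^1_0$. By the central limit theorem, we can use the uniform variable to construct an $\F_0$-measurable vector $G^{(n)}_0$ with the law of $\Pi_nG_0$, independent of $X^1_0$, such that $G^{(n)}_0-\mathbf M_0(\Pi_n\psi)\to0$ in $L^2$. Set
\[
G^{(n)}_t\doteq G^{(n)}_0+\int_0^t\Sigma(r)^{1/2}\,dB_r.
\]
Since $|\Sigma_N^{1/2}-\Sigma^{1/2}|^2\le C_n|\Sigma_N-\Sigma|$, we have $G^{(n)}_T-\mathbf M_T(\Pi_n\psi)\to0$ in $L^2(\Q)$. By the moment bounds, this also holds in $L^4(\Q)$. Combining it with \eqref{lin}, and with \eqref{Mbound} for $\Psi=\psi-\Pi_n\psi$, we get
\begin{equation}\label{GL4}
\lim_{n\to\infty}\limsup_{N\to\infty}\|\eta_N-G^{(n)}_T\|_{L^4(\Q;\HH)}=0.
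\end{equation}
Decoupling player~1 does not affect $B$ or $\F_0$. By Lemma~\ref{LemInd}(a), the pair $(X^1,G^{(n)})$ therefore has the required law under $\hat\Q$.

\medskip\noindent\textbf{Step 3.}
The process $\eta_N$ is adapted, and $\eta^{(n)}_t=\E_\Q[G^{(n)}_T(t)|\F_t]$. So \eqref{GL4} gives the part of \eqref{approx} concerning $\eta_N$.

Next, $\rho/s=\langle\ell_N,\eta_N\rangle_\HH$, where $\ell_N$ is defined like $\ell(X^1)$, with the $y$-derivatives averaged between $m_t$ and $m^N_t$. By (D), $\ell_N-\ell(X^1)\to0$ in probability, and its moments are bounded. With \eqref{GL4}, this gives
\begin{equation}\label{rhoapp}
\lim_{n\to\infty}\limsup_{N\to\infty}\big\|\rho/s-\langle\ell(X^1),G^{(n)}_T\rangle_\HH\big\|_{L^2(\Q)}=0.
\end{equation}
Let $L_t\doteq\E_\theta[\ell|\G_t](X^1)$, so that $dL_t=D_t\ell\cdot(dM^1_t+\Delta^1_tdt)$. By the product rule,
\[
\langle\ell(X^1),G^{(n)}_T\rangle_\HH=\langle L_0,G^{(n)}_0\rangle_\HH+\int_0^T\zeta^{(n)}_t\cdot dM^1_t+\int_0^T\langle L_t,dG^{(n)}_t\rangle_\HH+\int_0^T\zeta^{(n)}_t\cdot\Delta^1_t\,dt.
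\]
For fixed $n$, the last term is $O(s)$ in $L^2(\Q)$. The integral against $G^{(n)}$ is orthogonal to $M^1$. Comparing with the representation of $\rho/s$, It\^o's isometry and \eqref{rhoapp} give the part of \eqref{approx} concerning $\zeta_N$.

Finally, fix $n$ and let $Y\doteq|\eta^{(n)}|^2+|\zeta^{(n)}|^2$. Its law under $\hat\Q$ does not depend on $N$, the integral $\int_0^TY_tdt$ is square integrable under $\hat\Q$, and $d\Q/d\hat\Q$ is bounded in $L^2(\hat\Q)$. Thus $Y$ is uniformly integrable for $dt\otimes\Q$, uniformly in $N$. By \eqref{approx}, so is $\Xi_N^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.
\bibitem{BC} M. Burzoni and L. Campi. Mean field games with absorption and common noise with a model of bank run. \emph{Stochastic Process. Appl.} 164, 2023. arXiv:2107.00603.
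\bibitem{CF} L. Campi and M. Fischer. $N$-player games and mean field games with absorption. \emph{Ann. Appl. Probab.} 28, 2018. arXiv:1612.03816.
\bibitem{CGL} L. Campi, M. Ghio and G. Livieri. $N$-player games and mean-field games with smooth dependence on past absorptions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021. arXiv:1902.02670.
\bibitem{CD} R. Carmona and F. Delarue. Probabilistic analysis of mean-field games. \emph{SIAM J. Control Optim.} 51, 2013.
\bibitem{CL} R. Carmona and D. Lacker. A probabilistic weak formulation of mean field games and applications. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{DT} M. F. Djete and N. Touzi. On approximate Nash equilibria in mean field games. arXiv:2601.20910, 2026.
\bibitem{Du} R. M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 1969.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7, 1997.
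\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
\bibitem{HY} M. Huang and X. Yang. Linear quadratic mean field games: decentralized $O(1/N)$-Nash equilibria. \emph{J. Syst. Sci. Complex.} 34, 2021.
\bibitem{JW} P.-E. Jabin and Z. Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded forces. \emph{J. Funct. Anal.} 271, 2016.
\bibitem{Ja} J.-F. Jabir. Rate of propagation of chaos for diffusive stochastic particle systems via Girsanov transformation. arXiv:1907.09096, 2019.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.
\bibitem{KLY} V. N. Kolokoltsov, J. Li and W. Yang. Mean field games and nonlinear Markov processes. arXiv:1112.3744, 2011.
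\bibitem{La} D. Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations. \emph{Electron. Commun. Probab.} 23, 2018.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.
\bibitem{Liu} J. Liu. Nash bounds for entropy-regularized linear-quadratic games with continuous types. arXiv:2611.38871, 2026.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.
\bibitem{PT} D. Possama\"i and L. Tangpi. Non-asymptotic convergence rates for mean-field games: weak formulation and McKean--Vlasov BSDEs. arXiv:2105.00484, 2021.
\bibitem{ST} T. Shiga and H. Tanaka. Central limit theorem for a system of Markovian particles with mean field interactions. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.
\bibitem{Sz84} A.-S. Sznitman. Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.} 56, 1984.
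\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.
\end{thebibliography}

\end{document}
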